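\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Sym}{Sym}
\def\eps{\varepsilon}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title[Physical Brownian particles in their own magnetic field]{Physical Brownian particles in their own magnetic field: magnetohydrodynamics and rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ charged Brownian particles with small mass, suspended in an oppositely charged solvent and coupled to Maxwell's equations. We let $N$ tend to infinity while the mass, the permittivity and the radius of the charges tend to zero as powers of $N$. The radius may be almost as small as the interparticle distance $N^{-1/3}$. We prove convergence, with a rate, to any smooth solution of the three-dimensional incompressible, viscous and resistive Hall-magnetohydrodynamic equations. If the solvent is held at rest, the limit is resistive electron magnetohydrodynamics.

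In a smaller range of exponents we also prove propagation of chaos in H\"older rough path topology. The trajectories converge to independent diffusions whose L\'evy area has the drift $-B/(1+|B|^2)$, where $B$ is the field generated by the cloud. This drift is the Hall part of the conductivity, and without it the limiting trajectories would violate Amp\`ere's law.
\end{abstract}

\subjclass[2020]{60L90, 60K35, 76W05, 82C31}
\keywords{Physical Brownian motion, Hall-magnetohydrodynamics, mean field limit, L\'evy's area}
\maketitle

\section{Introduction}

A particle of mass $m$ and unit charge, suspended in a fluid at unit temperature and exposed to a constant magnetic field $B$, moves according to
\[
dX=V\,dt,\qquad m\,dV=(V\times B-V)\,dt+\sqrt2\,dW .
\]
Friz, Gassiat and Lyons \cite{FGL} showed that, as $m\to0$, the trajectory converges to a Brownian rough path whose area differs from L\'evy's by a drift. In Section 3 of their paper they point out that a cloud of such particles changes the field in which it moves. They leave the analysis of this situation open and suggest that it should lead to magnetohydrodynamics (MHD). We carry out this analysis here.

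We work on the torus $(\mathbb R/2\pi\mathbb Z)^3$ with normalized volume, $L^2$ norm $\|\cdot\|$ and pairing $\la\cdot,\cdot\ra$. As in the Abraham model \cite{Sp}, each charge is spread over a small radius $\ell$. The spreading is described by
\[
S=(1-\ell^2\Delta)^{-r},
\]
where $r\ge2$ is a fixed integer. This is convolution with a probability density which decays exponentially on the scale $\ell$. The solvent has charge density $-1$ and velocity $v$. For $1\le i\le N$, Newton's law reads
\begin{equation}\label{newton}
\begin{gathered}
dX_i=V_i\,dt,\qquad m\,dV_i=\big(SE(X_i)+V_i\times SB(X_i)\big)dt+d\zeta_i,\\
d\zeta_i=-\big(V_i-v(X_i)\big)dt+\sqrt2\,dW_i .
\end{gathered}
\end{equation}
With $\mu=\frac1N\sum\delta_{X_i}$, $\cJ=\frac1N\sum V_i\delta_{X_i}$ and permittivity $\eps$, Maxwell's equations are
\begin{equation}\label{maxwell}
\eps\partial_tE=\curl B-S\cJ+v,\quad \partial_tB=-\curl E,\quad \eps\dv E=S\mu-1,\quad \dv B=0 .
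\end{equation}

We treat two kinds of solvent. The \emph{resting solvent} has $v=0$, as in \cite{FGL}, and then \eqref{newton}--\eqref{maxwell} is a closed system. The \emph{moving solvent} is a viscous incompressible fluid at unit temperature which takes the recoil of the particles, as is usual in fluctuating hydrodynamics \cite{At}. It is resolved up to the wave number $L=\min(\ell^{-1},m^{-1/3})$. Let $P$ be the orthogonal projection onto divergence-free fields with frequencies $0<|k|\le L$, and let $(\varphi_\nu)$ be a real orthonormal basis of its range with $-\Delta\varphi_\nu=\lambda_\nu^2\varphi_\nu$. Then
\begin{equation}\label{solvent}
dv=P\big(\Delta v-v\cdot\nabla v-E-v\times B\big)dt-\frac1N\sum_iP(\delta_{X_i}d\zeta_i)+\sqrt{\frac2N}\sum_\nu\lambda_\nu\varphi_\nu\,dW_\nu .
\end{equation}
All the Brownian motions are standard and independent. The resting solvent is the case $P=0$. Since the free Maxwell flow is unitary and the other terms are locally Lipschitz for $E,B\in L^2$, there is a unique solution. It is global by the energy identity \eqref{energy} below.

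To guess the limit, put $m=\eps=\ell=0$ and let $N\to\infty$. By Gauss's law the particles have density one. By Amp\`ere's law their mean velocity is $\bar u=\bar v+\bar J$, where $\bar J=\curl\bar B$. The balance of forces in \eqref{newton} is Ohm's law
\begin{equation}\label{ohm}
\bar E=\bar J-\bar u\times\bar B .
\end{equation}
What remains is the Hall-MHD system
\begin{align}
\partial_t\bar v+\bar v\cdot\nabla\bar v+\nabla\bar p&=\Delta\bar v+\bar J\times\bar B,&\dv\bar v&=0,\label{mhd1}\\
\partial_t\bar B-\curl(\bar v\times\bar B)-\curl(\bar J\times\bar B)&=\Delta\bar B,&\dv\bar B&=0,\label{mhd2}
\end{align}
with $\int\bar v=0$. (The sign of the Hall term is that of positive carriers; for electrons replace $\bar B$ by $-\bar B$.) For the resting solvent, \eqref{mhd1} is replaced by $\bar v=0$, and \eqref{mhd2} is resistive electron MHD. See \cite{ADFL,CDL} for the theory of these equations.

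Fix a smooth solution $(\bar v,\bar B)$ on $[0,T]$, of any size. We start the particles independently, with uniform positions and Maxwellian velocities $\mathcal N(0,m^{-1}I)$, and we take
\[
v(0)=P\bar v(0),\qquad B(0)=\bar B(0),\qquad E(0)=\eps^{-1}\nabla\Delta^{-1}(S\mu-1).
\]
In particular, the initial current and electric field are not adjusted to the limit. The parameters are
\[
m=N^{-\gamma_1},\quad \eps=N^{-\gamma_2},\quad \ell=N^{-\gamma_3},\qquad \gamma_1,\gamma_2,\gamma_3>0,\quad \gamma_3<\tfrac13,\quad \gamma_2+\gamma_3<1 .
\]
The last condition says that the initial Coulomb energy tends to zero. Fix $0<\kappa<1-3\gamma_3$ and set
\[
\eta=m+\eps+\ell^4+\frac1{\eps N\ell}+\frac{N^\kappa}{N\ell^3},
\]
which tends to zero like a power of $N$.

\begin{theorem}\label{thm1}
There is $r_0=r_0(\gamma_1,\gamma_2,\gamma_3,\kappa)$ such that, for every fixed $r\ge r_0$ and for either solvent,
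\[
\EE\Big[1\wedge\sup_{t\le T}\big(\|v-\bar v\|^2+\|B-\bar B\|^2+\eps\|E\|^2\big)\Big]\le C\eta ,
\]
with $C$ independent of $N$. Consequently, by \eqref{maxwell}, $S\mu_t\to1$ and $\int_0^tS\cJ\,ds\to\int_0^t\bar u\,ds$ in $H^{-1}$, uniformly on $[0,T]$, in probability.
\end{theorem}

The second theorem describes the trajectories. We lift $X_i$ to $\mathbb R^3$, starting in a fixed fundamental domain, and write $\mathbf X_i$ for this $C^1$ path together with its iterated integrals. Let $[B]$ be the matrix of $z\mapsto B\times z$ and put
\begin{equation}\label{M}
M=I+[\bar B],\qquad\text{so that}\qquad M^{-1}=\frac{I+\bar B\otimes\bar B-[\bar B]}{1+|\bar B|^2}.
\end{equation}
Let $Y_i$ solve the It\^o equation
\[
dY_i=(\bar u+\dv M^{-1})(t,Y_i)\,dt+\sqrt2\,M^{-1}(t,Y_i)\,dW_i,\qquad Y_i(0)=X_i(0),
\]
where the divergence is taken row by row. The $Y_i$ are independent, and their law does not depend on $N$. Define $\mathbf Y_i=(Y_i,\mathbb Y_i)$ by
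\begin{equation}\label{area}
\mathbb Y_{s,t}=\int_s^tY_{s,\sigma}\otimes\circ\, dY_\sigma+\int_s^t\frac{[\bar B]}{1+|\bar B|^2}(\sigma,Y_\sigma)\,d\sigma .
\end{equation}
The $\alpha$-H\"older rough path metric $d_\alpha$ is recalled in the appendix.

\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1}, assume also that
\begin{equation}\label{extra}
\frac{N^\kappa\eta^2}{\eps\ell^3}\to0 .
\end{equation}
Then $d_\alpha(\mathbf X_i,\mathbf Y_i)\to0$ in probability, for each $i$ and each $\alpha\in(1/3,1/2)$.
\end{theorem}

\begin{remark}
Theorem \ref{thm1} imposes no relation between $\gamma_1$ and the other two exponents. Condition \eqref{extra} holds, for instance, for $(\gamma_1,\gamma_2,\gamma_3)=(\frac25,\frac9{20},\frac1{10})$ and $\kappa=\frac1{40}$. In this case the thermal speed $m^{-1/2}$ is small compared with the speed of light $\eps^{-1/2}$, as it should be in a non-relativistic model.
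\end{remark}

\begin{remark}
Earlier derivations of equations of MHD type start from kinetic or two-fluid equations; see \cite{BMP,GIRR} for collisionless electron MHD and \cite{ADFL,JM,AS} for collisional models. For particles coupled to Maxwell's equations, Golse \cite{Go} obtained a regularized Vlasov--Maxwell system at fixed radius, and Lazarovici \cite{La} obtained the Vlasov--Maxwell system for radii $N^{-\gamma}$, $\gamma<1/12$. These two results concern a different, collisionless regime with $m$ and $\eps$ fixed. Joint mean field and quasi-neutral limits are known for cold particles with Coulomb interaction \cite{HI}, also in a prescribed magnetic field \cite{BCY}. We know of no earlier derivation of resistive MHD equations from particles which generate the magnetic field.
\end{remark}

\begin{remark}
For one particle and prescribed position-dependent coefficients, the small mass limit is identified in \cite{HMVW}. The corresponding area correction is computed in \cite{FGL}, and rough path convergence is proved in \cite{ZLW}. Mean field limits in a rough path setting, with regular interactions, appear in \cite{CL,DFMS,BCD}. In our problem the field is random, depends on the history of all particles and varies on the scale $\ell$, so these results do not apply.
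\end{remark}

\begin{example}\label{ex}
For any $\beta\in\mathbb R$, the pair $\bar v=0$, $\bar B=\beta e^{-t}(\sin x_3,\cos x_3,0)$ solves \eqref{mhd1}--\eqref{mhd2} for all times, because $\bar J=\bar B$. This field has mean zero and is sustained entirely by the current of the particles. A constant $\bar B$ is also a solution, and then \eqref{area} is the formula of \cite{FGL}.
\end{example}

The proofs combine several known ideas. We compare the system with a local Gibbs state, as in Yau's relative entropy method \cite{Yau} and the modulated free energy of \cite{BJW}. The comparison is made pathwise, by an inequality of the kind known in physics as an integral fluctuation theorem \cite{Sei}. The use of the Poynting vector and the Maxwell stress in a modulated energy follows the treatment of the Vlasov--Maxwell system in \cite{BMP}, and our commutator bound plays the role of Serfaty's inequality for Coulomb systems \cite{Ser}. Theorem \ref{thm2} uses the forward--backward decomposition of Lyons and Zheng \cite{LZ}, which was applied to iterated integrals in \cite{DOP}.

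\section{Proof of Theorem \ref{thm1}}

The main difficulty is the Lorentz force. The velocities have size $m^{-1/2}$, and the magnetic error is controlled only in $L^2$, which gives no uniform control at the positions of the particles. We therefore use Maxwell's equations to express charge and current through the fields. This brings in the unbounded operator $S^{-1}$, but only in the combination $S^{-1}uS$ with $u$ smooth. That operator differs from $u$ by an operator of order $-1$, uniformly in $\ell$.

Throughout, $N$ is large and constants may depend on $r,\gamma_j,\kappa,T,\bar v,\bar B$. We write $\av F_i=\frac1N\sum_iF_i$. In a term with index $i$, fields are evaluated at $X_i$.

\subsection*{Step 1: finitely many modes}
Let $K=N^{\kappa/4}/\ell$, so that $2L\le K\le N^{1/3}$ and $K^3\log N\le CN\eta$. Let $\Pi$ be the projection onto frequencies $|k|\le K$, and $S_K=\Pi S$. With $\chi_k=(1+\ell^2|k|^2)^{-r}$,
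\[
\tau^2:=\sum_{|k|>K}\chi_k^2\le CN^{1-r\kappa}.
\]
We take $r$ so large that $\tau\le m\eps$, and enlarge it once more in Lemma \ref{coupling}.

The \emph{truncated system} is \eqref{newton}--\eqref{solvent} with $S_K$ in place of $S$ and with $E,B$ in the range of $\Pi$. Its state $Z=(X,V,v,E_\perp,B)$ is finite-dimensional. Here $E_\perp$ is the divergence-free part of $E$, including the mean, and
\[
E=E_\perp+\eps^{-1}\nabla\Delta^{-1}(S_K\mu-1).
\]
We start $(X,V)$ as before, and we start $(v,E_\perp,B)$ from $(P\bar v(0),0,\Pi\bar B(0))+N^{-r}\xi$, where $\xi$ is an independent standard Gaussian vector. Thus $Z_0$ has a positive density $f_0$.

Define the energy
\[
\cE=\tfrac12\big(m\av|V_i|^2+\|v\|^2+\eps\|E\|^2+\|B\|^2\big)
\]
and, with $v_\nu=\la v,\varphi_\nu\ra$, the vector fields
\[
D_i=\frac1m\nabla_{V_i}-\frac1N\sum_\nu\varphi_\nu(X_i)\,\partial_{v_\nu},\qquad D_\nu=N^{-1/2}\lambda_\nu\,\partial_{v_\nu}.
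\]
The index $a$ runs over the $\nu$ and over the three components of each $i$. Put $p_a=ND_a\cE$, that is, $p_i=V_i-v(X_i)$ and $p_\nu=N^{1/2}\lambda_\nu v_\nu$. The truncated system takes the form
\begin{equation}\label{sde}
dZ=\cA\,dt+\sum_aD_a\,d\zeta_a,\qquad d\zeta_a=\sqrt2\,dW_a-p_a\,dt ,
\end{equation}
where the smooth vector field $\cA$ collects all terms except friction, viscosity and noise.

Direct computation gives $\cA\cE=0$. Moreover $\cA$ is divergence-free: the two magnetic forces are antisymmetric in $V_i$ and in $v$, the Galerkin Euler field is divergence-free, and none of the remaining terms depends on the variable it drives. The $D_a$ are also divergence-free. Their coefficients depend only on $X$, so the It\^o and Stratonovich readings of \eqref{sde} agree.

In both the original and the truncated system,
\begin{equation}\label{energy}
N\,d\cE=\sum_ap_a\,d\zeta_a+\sum_aD_ap_a\,dt ,
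\end{equation}
and $\sum D_ap_a$ is bounded by a power of $N$. Hence $\EE\sup_{t\le T}\cE\le CN^{C_0}$. Here and in the next proof, $C_0$ denotes exponents which do not depend on $r$.

\begin{lemma}\label{coupling}
Let $r$ be large. On the probability space of the original system, enlarged by $\xi$, there are a probability $\tilde\PP$ within $C/N$ of $\PP$ in total variation, a $\tilde\PP$-Brownian motion $\tilde W$, and a solution of the truncated system driven by $\tilde W$ with initial density $f_0$, with the following property. Outside an event of probability $C/N$, the particles of the two systems coincide on $[0,T]$, their fields $v,E,B$ differ by at most $C/N$ in $L^2$, and $\tilde W-W$ has Cameron--Martin norm at most $1/N$.
\end{lemma}

\begin{proof}
Let $(\xi^v,\xi^E,\xi^B)$ start from $N^{-r}\xi$ and solve
\[
\partial_t\xi^v=0,\qquad \eps\partial_t\xi^E=\curl\xi^B+\xi^v,\qquad \partial_t\xi^B=-\curl\xi^E .
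\]
From the original solution form $(X,V,v+\xi^v,\Pi E+\xi^E,\Pi B+\xi^B)$. This process satisfies the truncated Maxwell equations exactly. We have $\|(1-\Pi)Sf\|_\infty\le\tau\|f\|$ and, since $K\ge2L$, $P(v\times(1-\Pi)B)=0$. So the process satisfies the truncated equations for $V$ and $v$ up to adapted drifts of size at most
\[
CN^{C_0}(\tau+N^{-r})(1+\cE+|\xi|^2).
\]
The $D_a$ form a triangular basis of the $(V,v)$ directions, with inverse bounded by $CN^{C_0}$. The extra drifts can therefore be absorbed by replacing $W$ with $W+\int\vartheta\,dt$, where $\vartheta$ obeys a bound of the same form. For large $r$, Markov's inequality gives $\int_0^T|\vartheta|^2dt<N^{-2}$ outside an event of probability $C/N$.

Set $\vartheta$ to zero once this integral reaches $N^{-2}$, and let $\tilde W=W+\int\vartheta\,dt$. Girsanov's theorem and Pinsker's inequality provide $\tilde\PP$. By pathwise uniqueness, the truncated solution driven by $\tilde W$ equals the process above until that time. Finally, the $L^2$ norm of $(1-\Pi)(\sqrt\eps E,B)$ is at most
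\[
\|(1-\Pi)\bar B(0)\|+\eps^{-1/2}\tau\Big(1+\int_0^T\av|V_i|\,dt\Big),
\]
which is small enough when $r$ is large.
\end{proof}

Since $1/N\le\eta$, it suffices to prove Theorem \ref{thm1} for the truncated system. We work with that system from now on, and write $\PP$ and $W$ for its probability and its noise.

\subsection*{Step 2: time reversal}
Let $\pi$ be the probability density proportional to $e^{-N\cE}$, and let $\PP_\pi$ be the law of $(Z,W)$ when $Z_0$ has density $\pi$. Then $d\PP/d\PP_\pi=(f_0/\pi)(Z_0)$. Fix $t\le T$. For a function $g(s,z)$ write $\hat g_s=g(t-s,Z_{t-s})$. Put
\[
\hat\zeta_s=\zeta_{t-s}-\zeta_t,\qquad \sqrt2\,\hat W_s=\hat\zeta_s+\int_0^s\hat p_\sigma\,d\sigma .
\]
The \emph{reversed filtration} is the one generated by $s\mapsto(Z_{t-s},\hat\zeta_s)$.

\begin{lemma}\label{reversal}
Under $\PP_\pi$, the variable $Z_t$ has density $\pi$ and $\hat W$ is a Brownian motion in the reversed filtration. For smooth $g$ and $0\le s_1\le s_2\le t$,
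\begin{equation}\label{LZ}
\sqrt2\int_{s_1}^{s_2}(gp_a-D_ag)\,ds=\int_{s_1}^{s_2}g\,dW_a+\int_{t-s_2}^{t-s_1}\hat g\,d\hat W_a .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbb M_\pm$ be the $\sigma$-finite law of $(Z,\zeta)$ when $Z_0$ has Lebesgue distribution, $\zeta/\sqrt2$ is a Brownian motion, and $dZ=\pm\cA\,ds+\sum D_a\,d\zeta_a$. There is no explosion, by \eqref{energy}. The flow preserves volume, so time reversal maps $\mathbb M_+$ to $\mathbb M_-$. By Girsanov's theorem and \eqref{energy}, the density of $\PP_\pi$ with respect to $\mathbb M_+$ is
\begin{multline*}
\pi(Z_0)\exp\Big(-\frac12\int_0^tp\cdot d\zeta-\frac14\int_0^t|p|^2ds\Big)\\
=\sqrt{\pi(Z_0)\pi(Z_t)}\,\exp\int_0^t\Big(\frac12\sum_aD_ap_a-\frac14|p|^2\Big)ds .
\end{multline*}
The right side is invariant under reversal, and the same formula holds with $-\cA$ and $\mathbb M_-$. So the reversed process solves \eqref{sde} with $-\cA$ and initial density $\pi$. This is the first claim.

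Comparing left and right Riemann sums over corresponding intervals gives
\[
\int g\,d\zeta_a+\int\hat g\,d\hat\zeta_a=-2\int D_ag\,ds ,
\]
because the right side is minus the covariation of $g$ and $\zeta_a$. This is \eqref{LZ}.
\end{proof}

\subsection*{Step 3: the modulated energy}

\begin{lemma}\label{comm}
For a smooth function $h$, the operator $S^{-1}hS-h$ maps $H^{-1}$ to $L^2$ and $L^2$ to $H^1$, with norms at most $C\|h\|_{C^{2r+6}}$, uniformly in $\ell\le1$. In particular $S^{-1}hS$ is uniformly bounded on $L^2$ and on $H^1$, and
\begin{equation}\label{tail}
\|(1-\Pi)(hSf)\|_\infty\le C\|h\|_{C^{2r+6}}\,\tau\|f\| .
\end{equation}
\end{lemma}

\begin{proof}
The Fourier matrix of $S^{-1}hS-h$ is $h_{k-k'}(\chi_{k'}/\chi_k-1)$, where $h_k$ are the Fourier coefficients of $h$. We claim that
\[
|\chi_{k'}/\chi_k-1|\le C\,\frac{(1+|k-k'|)^{2r+1}}{1+|k|}.
\]
If $|k-k'|\le|k|/2$, this follows from $|\nabla_k\log\chi_k|\le2r/|k|$. Otherwise it follows from $\chi_{k'}/\chi_k\le C(1+|k-k'|)^{2r}$. Since $1+|k'|\le(1+|k|)(1+|k-k'|)$, Young's convolution inequality gives both mapping properties. For \eqref{tail}, write $hSf=S(S^{-1}hSf)$.
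\end{proof}

We next turn the limit into an exact solution of Maxwell's equations. Set $v^*=P\bar v$, $E^*=\Pi\bar E$, $B^*=\Pi\bar B$, and define $n$, $u$ and $c$ by
\[
Sn=1+\eps\dv E^*,\qquad S(nu)=v^*+\curl B^*-\eps\partial_tE^*,\qquad c=u-v^* .
\]
Then $\int n=1$ and $\partial_tn+\dv(nu)=0$. The projections change smooth fields by less than any power of $N$. So $n=1+O(\eps)$ and $u=\bar u+O(\eps+\ell^2)$ in every space-time $C^k$ norm. By \eqref{ohm} and \eqref{mhd1}, in the same norms,
\begin{gather}
R:=SE^*+u\times SB^*-c-\nabla\log n-m(\partial_tu+u\cdot\nabla u)=O(\sqrt\eta),\label{res1}\\
\partial_tv^*=P\big(\Delta v^*-v^*\cdot\nabla v^*-E^*-v^*\times B^*+nc\big)+O(\sqrt\eta).\label{res2}
\end{gather}
The errors to be estimated are
\begin{gather*}
y=v-v^*,\qquad e=E-E^*,\qquad b=B-B^*,\qquad w_i=V_i-u(X_i),\\
\rho=\mu-n,\qquad \omega=\av w_i\delta_{X_i},\qquad \iota=\cJ-nu=\omega+u\rho .
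\end{gather*}
We regard them as functions of $(t,Z)$ and write a prime for $\partial_t+\cA$. Then
\begin{equation}\label{errmax}
\eps e'=\curl b-S_K\iota+y,\qquad b'=-\curl e,\qquad \eps\dv e=S_K\rho,\qquad\dv b=0 .
\end{equation}
With $U_j=S^{-1}u_jS$, where $u_j$ are the components of $u$, define
\begin{align*}
Q&=\|y\|^2+\eps\|e\|^2+\|b\|^2+m^2\av|w_i|^2,\\
\cP&=\eps\sum_j\int(e\times U_jb)_j,\\
\cH&=\av\big(\tfrac m2|w_i|^2-\log n\big)+\tfrac12\big(\|y\|^2+\eps\|e\|^2+\|b\|^2\big)-\cP,\\
\cR&=\tfrac12Q-\tfrac18\big(\|y\|^2+\eps\|e_\perp\|^2+\|b\|^2\big)-\cP .
\end{align*}
Lemma \ref{comm} gives $|\cP|\le C\sqrt\eps\,Q$, and hence $Q/4\le\cR\le Q$.

Let $\psi_t$ be the probability density proportional to $e^{-N(\cH-\cR)}$. Under $\psi_t$ the $X_i$ are independent with density $n$, and $w_i,y,e_\perp,b$ are centred Gaussians whose covariances do not depend on $t$. So the normalizing constant does not depend on $t$ either.

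The initial error is measured by
\[
\Xi=\cR_0+\frac1N\log^+\frac{f_0}{\psi_0}(Z_0).
\]
In the relative entropy $H(f_0|\psi_0)$, the positions contribute $O(N\eps^2)$ and the velocities $O(Nm)$. The $O(K^3)$ Gaussian field coordinates contribute $O(K^3\log N+N\eps)$. Also
\[
\EE Q_0\le C(m+\eps+N^{-1})+\frac C{\eps N}\sum_{k\ne0}\frac{\chi_k^2}{|k|^2}\le C\eta .
\]
Since $\EE\log^+(f_0/\psi_0)(Z_0)\le H(f_0|\psi_0)+1$, we get
\begin{equation}\label{init}
\EE\,\Xi\le C\eta .
\end{equation}

Finally put $q_a=ND_a\cH$ and $c_a=p_a-q_a$. Explicitly,
\[
q_i=w_i-y(X_i),\quad c_i=c(X_i),\qquad q_\nu=N^{1/2}\lambda_\nu y_\nu,\quad c_\nu=N^{1/2}\lambda_\nu v^*_\nu .
\]
The $c_a$ do not depend on $(V,v)$, so all the vector fields $D$ annihilate them.

\begin{lemma}\label{fluct}
Let $\theta_a(s,z)$ be smooth functions, $t\le T$ and $x>0$. With probability at least $1-2e^{-x}$,
\[
\cR_t\le\Xi+\frac{2x}N+\int_0^t\Big(\cH'-\frac1N\sum_ac_aq_a-\frac2N\sum_a(\theta_aq_a-D_a\theta_a-\theta_a^2)\Big)ds .
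\]
\end{lemma}

\begin{proof}
Let $g_a=c_a+\theta_a$ and
\[
\Theta=\log\frac{\psi_t}\pi(Z_t)-\log\frac{f_0}\pi(Z_0)+\sqrt2\int_0^t\hat g\cdot d\hat W-\int_0^t|g|^2ds .
\]
By Lemma \ref{reversal}, and because exponential local martingales are supermartingales,
\[
\EE e^\Theta=\EE_\pi\Big[\frac{\psi_t}\pi(Z_t)\exp\Big(\sqrt2\int_0^t\hat g\cdot d\hat W-\int_0^t|\hat g|^2ds\Big)\Big]\le1 .
\]
It\^o's formula gives $N\,d(\cH-\cE)=N\cH'ds-\sum c_a\,d\zeta_a$. Using this, and eliminating $\hat W$ by \eqref{LZ}, we find
\begin{multline*}
\Theta=N(\cR_t-\cR_0)-\log\frac{f_0}{\psi_0}(Z_0)-\sqrt2\int_0^t\theta\cdot dW\\
-\int_0^t\Big(N\cH'-\sum_ac_aq_a-\sum_a(2\theta_aq_a-2D_a\theta_a-\theta_a^2)\Big)ds .
\end{multline*}
Each of the inequalities $\Theta\le x$ and $\sqrt2\int_0^t\theta\cdot dW\le\int_0^t|\theta|^2ds+x$ fails with probability at most $e^{-x}$. Together they give the claim.
\end{proof}

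\subsection*{Step 4: the Lorentz force}
The next estimate is deterministic and holds at every point of the state space.

\begin{lemma}\label{lorentz}
With $A=\Sym\nabla u$,
\[
\cH'-\frac1N\sum_ac_aq_a=\av\big(R\cdot w_i+\dv u-m\,w_i\cdot Aw_i\big)+\la\rho,c\cdot y\ra+O(Q+\eta).
\]
\end{lemma}

\begin{proof}
We have $w_i\cdot(V_i\times SB)=w_i\cdot(u\times SB)$ and $(\partial_t+u\cdot\nabla)\log n=-\dv u$. Hence
\begin{multline*}
\av\big(\tfrac m2|w_i|^2-\log n\big)'=\la\omega,Se+u\times Sb+c\ra\\
+\av\big(R\cdot w_i+\dv u-m\,w_i\cdot Aw_i\big).
\end{multline*}
From \eqref{errmax}, from \eqref{res2} together with $\la y,v\cdot\nabla y+y\times B\ra=0$, and from the definitions, we get respectively
\begin{align*}
\tfrac12\big(\eps\|e\|^2+\|b\|^2\big)'&=-\la\iota,Se\ra+\la e,y\ra,\\
\tfrac12\big(\|y\|^2\big)'&=-\la e,y\ra+\la\nabla v^*,\nabla y\ra-\la n,c\cdot y\ra+O(Q+\eta),\\
-\frac1N\sum_ac_aq_a&=-\la\omega,c\ra+\la\mu,c\cdot y\ra-\la\nabla v^*,\nabla y\ra .
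\end{align*}
Add these four identities and use $\iota=\omega+u\rho$. It remains to show that
\begin{equation}\label{key}
\Lambda+\cP'=O(Q+\eta),\qquad\text{where }\ \Lambda=\int u\cdot(\rho\,Se+\iota\times Sb).
\end{equation}

The measures $\rho$ and $\iota$ have total variation at most $2$ and $C+Q^{1/2}/m$. By \eqref{tail} and $\tau\le m\eps$, replacing them with $\Pi\rho$ and $\Pi\iota$ changes $\Lambda$ by at most
\[
C\tau\big(\|e\|+\|b\|+Q/m\big)\le C(Q+\eta).
\]
Now insert $\Pi\rho=\eps S^{-1}\dv e$ and $\Pi\iota=S^{-1}(\curl b-\eps e'+y)$, and move $S^{-1}$ to the other factor:
\[
\Lambda=\sum_j\int\Big(\eps(\dv e)\,U_je+(\curl b-\eps e'+y)\times U_jb\Big)_j+O(Q+\eta).
\]
The term with $e'$ cancels against the corresponding term of $\cP'$. The term with $y$, and the term of $\cP'$ with $\partial_tU_j$, are $O(Q)$. Thus
\[
\Lambda+\cP'=\sum_j\int\Big(\eps(\dv e)\,U_je-\eps\,e\times U_j\curl e+\curl b\times U_jb\Big)_j+O(Q+\eta).
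\]
Each term contains one derivative, so by Lemma \ref{comm} we may replace $U_j$ with $u_j$ at a cost $O(\eps\|e\|^2+\|b\|^2)$. Since $\dv b=0$, the sum then equals
\[
\int u\cdot\dv\Big(\eps\,e\otimes e+b\otimes b-\tfrac12\big(\eps|e|^2+|b|^2\big)I\Big).
\]
This is $O(Q)$ after an integration by parts, and \eqref{key} follows.
\end{proof}

\subsection*{Step 5: conclusion}
We choose $\theta$ in Lemma \ref{fluct} so as to cancel the terms left in Lemma \ref{lorentz}:
\[
2\theta_i=R-mA(w_i+y),\qquad 2\theta_\nu=N^{1/2}\lambda_\nu^{-1}\la\rho,(c+R)\cdot\varphi_\nu\ra .
\]
Since $A$ is symmetric and $q_i=w_i-y$,
\[
2(\theta_i\cdot q_i-D_i\cdot\theta_i)=R\cdot w_i+\dv u-m\,w_i\cdot Aw_i-R\cdot y+m\,y\cdot Ay+O(mL^3/N).
\]
We have $m\|y\|_\infty^2\le CmL^3\|y\|^2\le CQ$. Next, $D_\nu\theta_\nu=0$ and $\frac2N\sum\theta_\nu q_\nu=\la\rho,(c+R)\cdot y\ra$. Finally $\la\mu-\rho,R\cdot y\ra=\la n,R\cdot y\ra=O(Q+\eta)$. Therefore
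\begin{equation}\label{cancel}
\cH'-\frac1N\sum_ac_aq_a-\frac2N\sum_a(\theta_aq_a-D_a\theta_a)=O(Q+\eta).
\end{equation}

We also need
\begin{equation}\label{cost}
\frac1N\sum_a\theta_a^2\le C(Q+\eta).
\end{equation}
For the $\theta_i$ this is immediate. The quantity $(\frac4N\sum\theta_\nu^2)^{1/2}$ is the supremum of $\la\rho,(c+R)\cdot\varphi\ra$ over $\varphi$ in the range of $P$ with $\|\nabla\varphi\|\le1$. For such $\varphi$ we have $\|S^{-1}\varphi\|_{H^1}\le C$, because $\ell L\le1$. If $h$ is the $j$th component of $c+R$, Lemma \ref{comm} and \eqref{errmax} give
\[
|\la\rho,h\varphi_j\ra|=|\la S\rho,(S^{-1}hS)S^{-1}\varphi_j\ra|\le C\|S\rho\|_{H^{-1}}\le C(\eps\|e\|+\tau).
\]
This proves \eqref{cost}. Hence, for each $t$, with probability at least $1-2e^{-x}$,
\begin{equation}\label{gronwall}
Q_t\le C\Big(\Xi+\frac xN+\eta+\int_0^tQ_s\,ds\Big).
\end{equation}

Outside an event of probability $C/N$, the energy stays below $N^{C_0+1}$. As long as it does, the drift and diffusion coefficients of the semimartingale $Q$ are bounded by a power of $N$. So, for $C_1$ large, $Q$ oscillates by at most $1/N$ on each cell of a grid of mesh $N^{-C_1}$, outside an event of probability $C/N$. Apply \eqref{gronwall} at the grid points with $x=(C_1+1)\log N$. Gronwall's lemma gives $\sup_tQ_t\le C(\Xi+\eta)$ outside an event of probability $C/N$. By \eqref{init},
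\begin{equation}\label{main}
\EE\big[1\wedge\sup_{t\le T}Q_t\big]\le C\eta .
\end{equation}
Together with Lemma \ref{coupling}, this proves Theorem \ref{thm1}.\qed

\section{Proof of Theorem \ref{thm2}}

We stay with the truncated system until the last step. The symbols $O_\PP$ and $o_\PP$ refer to bounds in probability as $N\to\infty$. Since $\eta$ exceeds $\eps$, $m$ and $(\eps N)^{-1}$, condition \eqref{extra} implies
\begin{equation}\label{small}
K^3\eta^2/\eps\to0,\qquad K^3\eta\to0,\qquad K^3m\eta/\eps\to0,\qquad K^3/(\eps N)\to0 .
\end{equation}
By \eqref{main} and Bernstein's inequality, uniformly on $[0,T]$,
\begin{equation}\label{sup}
\|y\|_\infty+\|Sb\|_\infty=o_\PP(1),\qquad \|Se\|^2_\infty+K^{-2}\|\nabla Se\|^2_\infty=O_\PP(K^3\eta/\eps)=o_\PP(1/\eta).
\end{equation}
The function $|y|^2$ has frequencies at most $2L$, so
\[
|\la\rho,|y|^2\ra|=\eps|\la\dv e,S^{-1}|y|^2\ra|\le C\eps K^{5/2}\|e\|\,\|y\|^2=o_\PP(1)\|y\|^2 .
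\]
It follows that, again uniformly on $[0,T]$,
\begin{equation}\label{ymu}
\la\mu,|y|^2\ra=O_\PP(\eta).
\end{equation}

Let $g_i(t,z)\in\mathbb R^3$ be smooth and let $\lambda>0$ be deterministic; both may depend on $N$. Apply Lemma \ref{fluct} at time $T$ with $\theta_i\pm\lambda g_i/2$ in place of $\theta_i$, keeping $\theta_\nu$. From $\cR_T\ge0$, \eqref{init}, \eqref{cancel}, \eqref{cost} and \eqref{main} we obtain the averaging estimate
\begin{equation}\label{avg}
\Big|\int_0^T\av(g_i\cdot q_i-D_i\cdot g_i)\,dt\Big|\le\lambda\int_0^T\av|g_i|^2dt+\lambda^{-1}O_\PP(\eta).
\end{equation}

\subsection*{Step 1: the electric field seen by the particles}
Theorem \ref{thm1} controls only $\sqrt\eps\,e$. The damping of plasma oscillations gives more.

\begin{lemma}\label{electric}
Let $F=Se$. Then $\mathcal I:=\int_0^T\la\mu,|F|^2\ra\,dt\to0$ in probability.
\end{lemma}

\begin{proof}
By \eqref{newton} and \eqref{res1},
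\[
m\,dw_i=\big(F+q_i\times SB-q_i+z_i\big)dt+\sqrt2\,dW_i,
\]
where $z_i=y\times SB+u\times Sb+R+\nabla\log n-m\,w_i\cdot\nabla u$. The process $F(t,X_i)$ has finite variation, so
\begin{multline}\label{cross}
d\big(m\la\omega,F\ra\big)=\la\mu,|F|^2\ra\,dt+\av(F\cdot z_i)\,dt+\sqrt2\av(F\cdot dW_i)\\
+\av\big((SB\times F-F)\cdot q_i\big)dt+\av\big(m\,w_i\cdot(V_i\cdot\nabla)F\big)dt+m\la\omega,F'\ra\,dt .
\end{multline}
Integrate over $[0,T]$. The left side is $o_\PP(1)$, because $|m\la\omega,F\ra|\le Q^{1/2}\|F\|_\infty$. It suffices to show that each term on the right, except the first, is $o_\PP(1)(1+\mathcal I)$.

For the second term, $\sup_t\av|z_i|^2=o_\PP(1)$. The third is a local martingale with quadratic variation $2\mathcal I/N$. For the fourth, use \eqref{avg} with $\lambda=\sqrt\eta$ and $g_i=SB\times F-F$, for which $D_i\cdot g_i=0$.

For the fifth term take $g_i=m(V_i\cdot\nabla)F$. Then $D_i\cdot g_i=\dv F$, and $\sup_t\av|g_i|^2=o_\PP(K^2)$ by \eqref{main} and \eqref{sup}. Write $w_i=q_i+y$. By \eqref{ymu} and by \eqref{avg} with $\lambda=\sqrt\eta/K$, the term equals $\int_0^T\la\mu,\dv F\ra\,dt+O_\PP(K\sqrt\eta)$. Gauss's law gives
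\[
\la\mu,\dv F\ra=\eps\la\dv E,\dv e\ra=O(K^2Q+\eps).
\]
So the fifth term is $o_\PP(1)$.

For the last term, Lemma \ref{comm} and duality give $\|S(u\rho)\|\le C\|S\rho\|\le C(\eps K\|e\|+\tau)$. Hence, by \eqref{errmax},
\begin{equation}\label{last}
|m\la\omega,F'\ra|\le C\,\frac m\eps\big(\|S_K\omega\|^2+K^2Q+\tau^2\big).
\end{equation}
Take $g_i=(S_K^2\omega)(X_i)$. Then
\[
\av(g_i\cdot w_i)=\|S_K\omega\|^2,\qquad |g_i|^2\le CK^3\|S_K\omega\|^2,\qquad |D_i\cdot g_i|\le\frac{CK^3}{mN}.
\]
Write again $w_i=q_i+y$, and use \eqref{ymu} and \eqref{avg} with $\lambda$ a small multiple of $K^{-3}$. After absorbing into the left side,
\[
\int_0^T\|S_K\omega\|^2dt=O_\PP\Big(K^3\eta+\frac{K^3}{mN}\Big).
\]
By \eqref{small}, the integral of \eqref{last} is $o_\PP(1)$.
\end{proof}

From now on $X,V,W,\hat W,p,D$ refer to the first particle. For exchangeable $\Gamma_i\ge0$ we have $\EE[1\wedge\Gamma_1]\le\EE[1\wedge\av\Gamma_i]$. So Lemma \ref{electric} and \eqref{main} give, for each $t$,
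\begin{equation}\label{tagged}
\int_0^T\big(|Se(X)|^2+m^2|V|^2\big)ds+m|V_0|+m|V_t|=o_\PP(1).
\end{equation}

\subsection*{Step 2: rough path bounds}
Let $\pi^\circ$ be defined like $\pi$, but with the Coulomb energy $\frac\eps2\|E-E_\perp\|^2$ removed from $\cE$. This energy is nonnegative, so
\[
H(f_0|\pi)\le H(f_0|\pi^\circ)+\tfrac12N\eps\,\EE\|(E-E_\perp)(0)\|^2\le CN .
\]
Reverse time at $T$. By Lemma \ref{reversal}, fact (d) of the appendix and exchangeability, $\hat W=W^\circ+\int\beta\,ds$. Here $W^\circ$ is a $\PP$-Brownian motion in the reversed filtration, and $\EE\int_0^T|\beta|^2ds\le C$. With constant $g$, \eqref{LZ} now gives
\[
X_{s,t}=\tfrac1{\sqrt2}\big(W_{s,t}+W^-_{s,t}\big)+\int_s^t\dot\Gamma_\sigma\,d\sigma,
\]
where $W^-_t=W^\circ_T-W^\circ_{T-t}$ and $\dot\Gamma_t=v(X_t)+\beta_{T-t}/\sqrt2$. Since $\int_0^T|\dot\Gamma|^2dt=O_\PP(1)$, the $\alpha'$-H\"older norm of $X$ is $O_\PP(1)$ for every $\alpha'<1/2$.

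The iterated integral of $X$ splits into three parts accordingly. All three are pathwise integrals, because $X$ is $C^1$. The part against $\Gamma$ is $O_\PP(1)|t-s|^{\alpha'+1/2}$, uniformly in $s,t$.

For the part against $W$, stop $X$ when its $\alpha'$-H\"older norm reaches a given level. The Burkholder--Davis--Gundy inequality bounds every $L^q$ norm of $\int_s^tX_{s,\sigma}\otimes dW_\sigma$ by a constant times $|t-s|^{\alpha'+1/2}$, and fact (b) of the appendix applies. For the last part, write
\[
\int_s^tX_{s,\sigma}\otimes dW^-_\sigma=X_{s,t}\otimes W^-_{s,t}-\int_s^tX_{\sigma,t}\otimes dW^-_\sigma
\]
and argue in the same way in the reversed filtration. Thus the rough path norm of $\mathbf X$ is $O_\PP(1)$ for every H\"older exponent below $1/2$.

The same decomposition of $\hat W$ gives an averaging statement for one particle. If $g(s,z)\in\mathbb R^3$ is smooth and $h:\mathbb R^3\to\mathbb R$ is a fixed affine function, then
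\begin{equation}\label{one}
\int_0^T|g|^2ds=o_\PP(1)\quad\Longrightarrow\quad\int_0^th(X)\,(g\cdot p-D\cdot g)\,ds=o_\PP(1).
\end{equation}
To see this, integrate the $C^1$ process $h(X_s)$ against both sides of \eqref{LZ}. In the backward integral write $h(X_s)=h(X_T)-\nabla h\cdot X_{s,T}$. The first summand is $O_\PP(1)$ and comes out of the integral, and the second is adapted to the reversed filtration. The resulting martingales have vanishing quadratic variation, and the integrals against $\beta\,ds$ vanish by the Cauchy--Schwarz inequality.

\subsection*{Step 3: identification of the limit}
Ohm's law \eqref{ohm} says that $\bar E+\bar v=M\bar u$. Newton's law can therefore be written as
\[
m\,dV=\big(-M(V-\bar u)+F_1+V\times F_2\big)dt+\sqrt2\,dW,
\]
with $F_1=(SE-\bar E+v-\bar v)(X)$ and $F_2=(SB-\bar B)(X)$. By \eqref{sup} and \eqref{tagged}, both tend to zero in $L^2[0,T]$ in probability.

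Let $h$ be affine and $G=hM^{-1}$. Multiply by $G(s,X_s)$ and integrate by parts:
\begin{multline*}
\int_0^th\,dX=\int_0^th\bar u\,ds+\sqrt2\int_0^tG\,dW-\big[mGV\big]_0^t+\int_0^t\big(GF_1+m(\partial_sG)V\big)ds\\
+\int_0^tG(V\times F_2)\,ds+\int_0^tm(V\cdot\nabla G)V\,ds .
\end{multline*}
The third and fourth terms on the right are $o_\PP(1)$. In the last two terms, substitute $p+v(X)$ for the last occurrence of $V$. The contributions of $v(X)$ are $o_\PP(1)$.

To the contributions of $p$ apply \eqref{one}, row by row. This is possible because $G$ and $\nabla G$ are sums of periodic functions with affine coefficients. In the first of the two terms, $g$ is linear in $F_2$ and $D\cdot g=0$. In the second, $g$ is linear in $mV$, and the terms $D\cdot g$ add up to $\dv G$. We arrive at
\begin{equation}\label{ident}
\int_0^th\,dX=\int_0^th\,\Big((\bar u+\dv M^{-1})\,ds+\sqrt2M^{-1}dW\Big)+\int_0^tM^{-1}\nabla h\,ds+o_\PP(1),
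\end{equation}
with all coefficients evaluated at $(s,X_s)$.

By Lemma \ref{coupling}, both \eqref{ident} and the bounds of Step 2 hold for the original system, to which we now return. Take $h=1$. The remainder in \eqref{ident} is adapted and tight in $C[0,T]$, so it tends to zero uniformly in probability. The coefficients are Lipschitz. Stopping when the remainder reaches a small level and applying Gronwall's lemma, we get $\sup_t|X_t-Y_t|=o_\PP(1)$.

Next take for $h$ the coordinate functions. This gives
\[
\int_0^tX_{0,s}\otimes dX_s=\int_0^tY_{0,s}\otimes dY_s+\int_0^t(M^{-1})^{\top}(s,Y_s)\,ds+o_\PP(1),
\]
with an It\^o integral on the right. Since $M+M^\top=2I$, we have $M^{-1}(M^{-1})^\top=\Sym M^{-1}$. So the symmetric part of the last integral is the It\^o--Stratonovich correction. By \eqref{M}, its antisymmetric part is the correction in \eqref{area}. Interpolation, fact (a) of the appendix, completes the proof.\qed

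\section{Applications and remarks}

\begin{remark}[Systems driven by the cloud]
Under the assumptions of Theorem \ref{thm2}, let $\Phi$ be a bounded Lipschitz function on rough path space. Exchangeability and the law of large numbers give $\av\Phi(\mathbf X_i)\to\EE\Phi(\mathbf Y_1)$ in probability. Also, if $f_1,f_2,f_3$ are $C^3_b$ vector fields, fact (c) of the appendix shows that the solution of $dz=\sum_jf_j(z)\,dX^j$ converges in law to the solution of
\[
dz=\sum_jf_j(z)\circ dY^j-\frac{\bar B_1[f_2,f_3]+\bar B_2[f_3,f_1]+\bar B_3[f_1,f_2]}{1+|\bar B|^2}\,dt .
\]
Here the Lie brackets are evaluated at $z$ and the field at $(t,Y_t)$.
\end{remark}

\begin{remark}[Area, Hall effect and Amp\`ere's law]
Ohm's law reads $\bar J=M^{-1}(\bar E+\bar v\times\bar B)$, so $M^{-1}$ is the conductivity. Its symmetric part is the diffusivity of a particle. Its antisymmetric part, the Hall conductivity, is minus the area drift in \eqref{area}. In vector notation, $\frac12\int X\times dX$ acquires the drift
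\[
\mathcal M=-\frac{\bar B}{1+|\bar B|^2},
\]
which is a diamagnetic moment per particle.

This term is visible macroscopically. For a smooth periodic vector field $\phi$, the rough integral $\int\phi(Y)\cdot d\mathbf Y$ exceeds the Stratonovich integral by $\int(\curl\phi\cdot\mathcal M)(s,Y_s)\,ds$. The law of $Y_s$ on the torus is uniform, and an integration by parts gives
\[
\EE\int_0^t\phi(Y)\cdot d\mathbf Y=\int_0^t\la\phi,\bar u\ra\,ds,\qquad \EE\int_0^t\phi(Y)\cdot\circ\,dY=\int_0^t\la\phi,\bar u-\curl\mathcal M\ra\,ds .
\]
The first formula agrees with Amp\`ere's law $\curl\bar B=\bar u-\bar v$. The second does not, unless $\curl\mathcal M=0$. In Example \ref{ex}, Stratonovich calculus overestimates the current by the factor $1+(1+\beta^2e^{-2t})^{-1}$.
\end{remark}

\begin{remark}[Scope]
The moving solvent is a continuum from the outset. What we derive from the particles is Ohm's law with its Hall term, the induction equation and the force $\bar J\times\bar B$. The proof uses the form of $S$ through Lemma \ref{comm}, and it does not cover arbitrary charge profiles. At $\gamma_3=1/3$ the number of field modes that interact with the particles becomes comparable to $N$, and our estimate stops giving convergence. We do not claim that the limit fails beyond this point, nor that the rate or condition \eqref{extra} is optimal.
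\end{remark}

\section{Appendix: results used from rough path theory and stochastic calculus}

Write $X_{s,t}=X_t-X_s$. For $\alpha\in(1/3,1/2)$, an $\alpha$-H\"older rough path is a pair $\mathbf X=(X,\mathbb X)$ with $\mathbb X_{s,t}=\mathbb X_{s,\sigma}+\mathbb X_{\sigma,t}+X_{s,\sigma}\otimes X_{\sigma,t}$ whose norm $d_\alpha(\mathbf X,0)$ is finite, where
\[
d_\alpha(\mathbf X,\mathbf Y)=\sup_{s<t}\frac{|X_{s,t}-Y_{s,t}|}{|t-s|^\alpha}+\sup_{s<t}\frac{|\mathbb X_{s,t}-\mathbb Y_{s,t}|}{|t-s|^{2\alpha}} .
\]
Facts (a)--(c) can be found in \cite{FH}.

(a) \emph{Interpolation.} Suppose that $\mathbf X^N$ and $\mathbf Y^N$ have $\alpha'$-H\"older norms bounded in probability, and that $|X^N_{0,t}-Y^N_{0,t}|+|\mathbb X^N_{0,t}-\mathbb Y^N_{0,t}|\to0$ in probability for each $t$. Then $d_\alpha(\mathbf X^N,\mathbf Y^N)\to0$ in probability for $\alpha<\alpha'$.

(b) \emph{Kolmogorov's criterion.} Let $X,W,I$ be continuous processes with $I_{s,t}=I_{s,\sigma}+I_{\sigma,t}+X_{s,\sigma}\otimes W_{\sigma,t}$. Suppose that for every $q<\infty$ the $L^q$ norms of $X_{s,t}$, $W_{s,t}$ and $|I_{s,t}|^{1/2}$ are at most $C_q|t-s|^{\alpha'}$. Then, for $\alpha<\alpha'$, the expectation of $\sup_{s<t}|I_{s,t}|/|t-s|^{2\alpha}$ is bounded in terms of the $C_q$, $\alpha$, $\alpha'$ and $T$. This is \cite[Theorem 3.1]{FH} when $X=W$, and the proof given there applies unchanged to two paths.

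(c) \emph{Continuity.} The solution of a rough differential equation with $C_b^3$ vector fields is a locally Lipschitz function of the driving rough path in the metric $d_\alpha$.

(d) \emph{Finite entropy} \cite{Fo,Le}. Let $\hat W$ be a Brownian motion on a filtered space with probability $\PP_0$, and let $H(\PP|\PP_0)<\infty$. There is an almost everywhere unique progressively measurable $\beta$ such that $\hat W-\int\beta\,ds$ is a $\PP$-Brownian motion, and $\EE\int_0^T|\beta|^2ds\le2H(\PP|\PP_0)$.

\end{document}
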